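\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Green's function in arbitrary planar domains]{Sharp bounds for Green's function of nondivergence elliptic operators in arbitrary bounded planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Green's function of a planar elliptic operator in nondivergence form from above and below by powers of the Green's function of the Laplacian. The bounds hold up to the boundary in every bounded domain, with constants independent of its shape. For coefficients of Dini mean oscillation we find the optimal exponents and show that the endpoint estimates fail. For measurable coefficients we give a necessary and sufficient condition for such bounds. We also obtain BMO and derivative estimates with no assumption on the boundary.
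\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega$ be a domain, that is, a connected open set, contained in the disc $B_R=B(0,R)\subset\bR^2$. We study the operator
\[
Lu=\sum_{i,j=1}^2 a^{ij}(x)D_{ij}u,
\]
where $\bA=(a^{ij})$ is a measurable symmetric matrix on $\bR^2$ such that, for some $\nu\in(0,1]$,
\begin{equation}\label{ell}
\nu\abs{\xi}^2\le \bA(x)\xi\cdot\xi\le\nu^{-1}\abs{\xi}^2,\qquad x,\xi\in\bR^2.
\end{equation}
The matrix $\bA$ has \emph{Dini mean oscillation} if
\[
\int_0^1\frac{\omega_{\bA}(r)}{r}\,dr<\infty,\qquad\text{where}\quad
\omega_{\bA}(r)=\sup_{x\in\bR^2}\fint_{B(x,r)}\abs{\bA-\bA_{B(x,r)}}
\]
and $\bA_B$ is the mean of $\bA$ over $B$. An \emph{adjoint solution} is a distributional solution $W\in L^1_{\rm loc}$ of $\sum D_{ij}(a^{ij}W)=0$. We denote by $G$ and $g$ the nonnegative Green's functions of $L$ and of $\Delta$ in $\Omega$ (see Section~\ref{sec2}), and we set
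\[
\ell(x,y)=1+\log^+\frac{R}{\abs{x-y}},\qquad d(x,y)=\min\{\abs{x-y},\dist(x,\partial\Omega)\}.
\]
Note that $g\le\ell$. Our purpose is to determine how far $G$ can be from $g$ when nothing is known about $\partial\Omega$.

Continuity of $\bA$ does not guarantee the usual pointwise bounds for Green's functions, even in the interior \cite{Ba84}. For coefficients of Dini mean oscillation, such bounds were proved by Hwang and Kim \cite{HK20} in dimension $n\ge3$ and by Dong and Kim \cite{DK21} in the plane. The latter paper shows that $G(\cdot,y)$ is in BMO, that $G\le C\ell$, and that the first two derivatives in $x$ obey the expected bounds. There the domain is $C^{2,\alpha}$, or else it is $C^{1,\alpha}$ with $\alpha>\frac12$ or convex and the Dini condition is imposed on the $L^2$ mean oscillation. This last condition is strictly stronger \cite{DKL26}.

Later, Dong, Kim, and Kim \cite{DKK25} extended the bound $G\le C\ell$ to regular planar domains, proved a matching lower bound in the interior of discs, and showed that $L$ and $\Delta$ have the same regular boundary points. The asymptotics at the pole are studied in \cite{DKL23}. The estimates known to us that describe the size of $G$ near the boundary restrict the domain. Upper bounds in $C^{1,\alpha}$ domains are proved in \cite{CDKK24}, and matching lower bounds for $n\ge3$ in \cite{DKS25}. Ancona \cite{An97} compares Green's functions in Lipschitz and H\"older type domains when the two operators approach each other at the boundary at a Dini rate.

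In a rough domain $G$ and $g$ need not be comparable, even for constant $\bA$: at a corner they vanish at different rates. Our first theorem gives the optimal power bounds that replace comparability.

\begin{theorem}\label{thm1}
Let $\bA$ satisfy \eqref{ell} and have Dini mean oscillation, and let $\Omega\subset B_R$ be any domain. Then $G$ is continuous off the diagonal of $\Omega\times\Omega$, and for every $\ep>0$ it satisfies there
\begin{equation}\label{main}
\frac1{C_\ep}\Big(\frac g\ell\Big)^{\ep}\min\{g,g^{1/\nu}\}\le G\le C_\ep\Big(\frac\ell g\Big)^{\ep}\max\{g,g^{\nu}\}.
\end{equation}
If $\Gamma$ is the Green's function of $\dv(\bA\nabla\,\cdot\,)$ in $\Omega$, then
\begin{equation}\label{main2}
\frac1{C_\ep}\Big(\frac\Gamma\ell\Big)^{\ep}\,\Gamma\le G\le C_\ep\Big(\frac\ell\Gamma\Big)^{\ep}\,\Gamma.
\end{equation}
Moreover, with $G(\cdot,y)$ extended by zero outside $\Omega$,
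\begin{gather}
\norm{G(\cdot,y)}_{\mathsf{BMO}(\bR^2)}\le C,\qquad y\in\Omega,\label{bmo}\\
\abs{D_x^kG(x,y)}\le C\,\frac{\min\{1,G(x,y)\}}{d(x,y)^k},\qquad x\ne y\in\Omega,\quad k=1,2.\label{der}
\end{gather}
Here $C$ depends only on $\nu$, $\omega_{\bA}$, $R$, and $C_\ep$ depends in addition on $\ep$. If every point of $\partial\Omega$ is touched by an exterior disc of radius $\vartheta R$, where $0<\vartheta\le1$, then
\begin{equation}\label{grad}
\abs{D_xG(x,y)}\le C(\nu,\omega_{\bA},R,\vartheta)\,\abs{x-y}^{-1},\qquad x\ne y\in\Omega.
\end{equation}
\end{theorem}

We show in the Appendix that, for every $\nu<1$, neither of the exponents $\nu$ and $1/\nu$ can be improved, and that both inequalities in \eqref{main} are false for $\ep=0$. We also show that \eqref{main2} fails for $\ep=0$ for a single smooth $\bA$ in a single simply connected domain.

The second theorem replaces the Dini condition by the exact condition under which power bounds hold.

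\begin{theorem}\label{thm2}
Let $\bA$ be measurable and satisfy \eqref{ell}. The following are equivalent, the inequalities in {\rm(b)} and {\rm(c)} being understood for every $x$ and almost every $y$.
\begin{enumerate}
\item[(a)] For every $R$, there is an adjoint solution in $B_R$ that lies between two positive constants.
\item[(b)] For every $R$, there are $C,K\ge1$ such that, in every domain $\Omega\subset B_R$,
\begin{equation}\label{power}
C^{-1}(g/\ell)^{K}\le G/\ell\le C(g/\ell)^{1/K}.
\end{equation}
\item[(c)] For every $R$, the Green's function of $L$ in $B_{2R}$ is comparable to $\ell$ on $B_R\times B_R$.
\end{enumerate}
In this case $G$ has a representative satisfying \eqref{bmo}, \eqref{der} with $k=1$, and, under the exterior disc condition, \eqref{grad}. The constants in these estimates and in \eqref{power} depend only on $\nu$ and on $\sup W/\inf W$ for an adjoint solution $W$ as in {\rm(a)} in $B_{8R}$, and in \eqref{grad} also on $\vartheta$.
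\end{theorem}

Condition (a) allows very discontinuous coefficients. It holds with $W=1/a^{11}$ if $\bA$ is a measurable function of $x_1$ alone, and with $W=1/\det\bA$ if $\bA=\operatorname{diag}(a_1(x_1),a_2(x_2))$. The equivalence of (a) and (c) is essentially contained in Bauman's estimate for the normalized Green's function \cite{Ba85}. The main point is that these interior conditions imply (b).

Both theorems rest on two comparison results for operators in divergence form. Write $\nabla^\perp=(-D_2,D_1)$. For $\lambda\in(0,1]$, let $\cD(\lambda)$ be the class of operators
\[
Pu=\dv(S\nabla u)+\nabla^\perp h\cdot\nabla u=\dv(S\nabla u-h\nabla^\perp u),
\]
where $S$ is a smooth symmetric matrix on $\overline B_4$ with $\lambda I\le S\le\lambda^{-1}I$, and $h\in C^\infty(\bR^2)$ satisfies $\norm{h}_{\mathsf{BMO}(\bR^2)}\le\lambda^{-1}$. Let $\varpi$ be a nondecreasing function with $\varpi(0+)=0$. We write $P\in\cD(\lambda,\varpi)$ if, in addition, $\varpi$ is a modulus of continuity for $S$ and $\fint_B\abs{h-h_B}\le\varpi(r)$ for all discs $B$ of radius $r$. Finally, put $\widehat S=S/\sqrt{\det S}$.

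\begin{theorem}\label{thm3}
Let $R=1$, and let $G_1,G_2$ be the Green's functions of $P_1,P_2\in\cD(\lambda)$ in a smooth domain $\Omega\subset B_1$.
\begin{enumerate}
\item[(i)] There are $C$ and $K$, depending only on $\lambda$, such that $G_2/\ell\ge C^{-1}(G_1/\ell)^K$.
\item[(ii)] Suppose that $P_1,P_2\in\cD(\lambda,\varpi)$, that one of them has $h=0$ and $\abs{\nabla S}\le N$, and that $K^{-1}\widehat S_1\le\widehat S_2\le K\widehat S_1$ in $B_1$. Then for every $\ep>0$,
\[
G_2/\ell\ge C^{-1}(G_1/\ell)^{K+\ep},\qquad C=C(\lambda,\varpi,N,K,\ep).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm4}
Let $S$ be a smooth symmetric matrix on $\bR^2$ with $\det S=1$, $K^{-1}I\le S\le KI$, and $S=I$ outside $B_2$. Let $G_S$ be the Green's function of $\dv(S\nabla\,\cdot\,)$ in a smooth domain $\Omega\subset B_1$. Then for every $K'>K$,
\[
C^{-1}\min\{g,g^{K'}\}\le G_S\le C\max\{g,g^{1/K'}\},\qquad C=C(K,K',\norm{S}_{C^3}).
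\]
\end{theorem}

We end this section with remarks on scope and on the methods. Coefficients of Dini mean oscillation in a Lipschitz domain extend to $\bR^2$ by reflection and a partition of unity, so Theorem~\ref{thm1} applies in the setting of \cite{DK21}. Taking $\ep=\nu$ in \eqref{main} gives $G\le C\ell$. Thus all the estimates of \cite[Theorem~1.1]{DK21} follow, without the $L^2$ Dini condition. In \eqref{der} one cannot in general replace $d(x,y)$ by $\abs{x-y}$, as a reentrant corner shows. By \eqref{power}, $G(\cdot,y)$ tends to zero at a boundary point, or does so at a H\"older rate, exactly when $g(\cdot,y)$ does. This is a quantitative counterpart of the result of \cite{DKK25} on regular points. Unlike \cite{DK21} and \cite{DKK25}, respectively, we treat neither systems nor lower order terms.

Several of our tools are borrowed. Passing to divergence form by means of an adjoint solution is a device from homogenization \cite{AL89}. The proof of Theorem~\ref{thm3} treats $\log(\ell/G)$ as an energy, in the spirit of the Donsker--Varadhan formula \cite{DV75}. It uses the Jacobian estimate of \cite{CLMS93} and the lifetime inequality of Cranston and McConnell \cite{CM83}. The proof of Theorem~\ref{thm4} starts from a variational formula of Hadamard type. In both proofs we handle a weight $w^2$ by means of functions $we^{if}$, as in Nash's spiral construction \cite{Na54}.

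\section{Notation and preliminaries}\label{sec2}

By dilation we assume from now on that $R=1$. We write $X\simeq Y$ if $C^{-1}Y\le X\le CY$.

Let $\Omega$ be smooth and $f\in L^2(\Omega)$. In two dimensions, \eqref{ell} suffices for $-Lw=f$ to have a unique solution $w\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$, and $\norm{w}_{L^\infty}\le C\norm{f}_{L^2}$. This follows from Bernstein's estimate and Aleksandrov's maximum principle; see \cite[Chapter~3]{LU68} and \cite[Theorem~9.1]{GT}. For each $x$, we define $0\le G(x,\cdot)\in L^2(\Omega)$ by
\[
w(x)=\int_\Omega G(x,y)f(y)\,dy.
\]
For a general domain, each of $G$, $g$, $\Gamma$ is the increasing limit of the corresponding Green's functions along an exhaustion by smooth subdomains. The limit is independent of the exhaustion by the maximum principle. In the setting of \cite{DK21}, our $G$ differs from the function constructed there only by sign.

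The adjoint of $P\in\cD(\lambda)$ is obtained by changing $h$ to $-h$. Solutions of $Pu=0$ satisfy the interior Caccioppoli inequality, the local $L^1$--$L^\infty$ estimate, the H\"older estimate and, when nonnegative, Harnack's inequality, all in their usual scale invariant form and with constants depending only on $\lambda$; see \cite{SSSZ12,LP19}.

For a weight $\mu$ on $\bR^2$, let
\[
\norm{H}_{*,\mu}=\sup_B\frac1{\inf_B\mu}\fint_B\abs{H-H_B},
\]
the supremum being over all discs. For $\mu=1$ this is the BMO seminorm.

\begin{lemma}\label{jac}
Suppose $\fint_B\mu\le C_0\inf_B\mu$ for all discs $B$. Then for compactly supported Lipschitz functions $\phi,\psi$,
\[
\Abs{\int H\,\nabla^\perp\phi\cdot\nabla\psi}\le C(C_0)\norm{H}_{*,\mu}\norm{\nabla\phi}_{L^2(\mu)}\norm{\nabla\psi}_{L^2(\mu)}.
\]
\end{lemma}

\begin{proof}
By truncation we may assume that $H$ is bounded. Let $q=\nabla^\perp\phi\cdot\nabla\psi$, which belongs to the Hardy space. By \cite[Chapter~IV, \S2.1]{St93}, we have $\abs{\int Hq}\le C\int H^\sharp\,\mathcal Mq$, where $H^\sharp\le\norm{H}_{*,\mu}\,\mu$ is the sharp function and $\mathcal M$ is the grand maximal function. As in \cite[Section~II]{CLMS93}, the identity $q=\dv((\psi-c)\nabla^\perp\phi)$ and the Sobolev--Poincar\'e inequality give
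\[
\mathcal Mq\le C\big(M\abs{\nabla\phi}^{4/3}\big)^{3/4}\big(M\abs{\nabla\psi}^{4/3}\big)^{3/4},
\]
where $M$ is the Hardy--Littlewood maximal operator. Since $\mu$ is an $A_1$ weight, $M$ is bounded on $L^{3/2}(\mu)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{basic}
Let $P\in\cD(\lambda)$. Let $u$ be its Green's function with pole $y$ in a smooth domain contained in $B_4$, extended by zero. Then for every disc $B$ of radius $r$,
\begin{equation}\label{morrey}
r\Big(\fint_B\abs{\nabla u}^{3/2}\Big)^{2/3}\le C,\qquad\text{and hence}\qquad\norm{u}_{\mathsf{BMO}(\bR^2)}\le C.
\end{equation}
The Green's function $F$ of $P$ in $B_4$ satisfies $F\simeq\ell$ on $B_3\times B_3$. The constants depend only on $\lambda$.
\end{lemma}

\begin{proof}
We use truncations as in \cite{BG89}. Test the equation with $\min\{(u-s)_+,t-s\}$. The drift is divergence free and contributes nothing, so
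\begin{equation}\label{level}
\int_{\{s<u<t\}}S\nabla u\cdot\nabla u=t-s,\qquad0\le s<t.
\end{equation}
Let $c$ be a median of $u$ on $B$. The truncation of $u-c$ at the levels $\pm t$ has median zero and Dirichlet integral at most $Ct$. The Sobolev--Poincar\'e inequality with exponent $14$ gives $\abs{B\cap\{\abs{u-c}\ge t\}}\le Ct^{-7}\abs B$. Therefore
\[
\abs{B\cap\{r\abs{\nabla u}>s\}}\le C(t^{-7}+ts^{-2})\abs B.
\]
For $t=s^{1/4}$ the right side is $Cs^{-7/4}\abs B$, which proves \eqref{morrey}.

Now let $u=F(\cdot,y)$ with $y\in B_3$, and let $r\le\frac12$. The minimum $t_-$ and maximum $t_+$ of $u$ on $\partial B(y,r)$ are comparable by Harnack's inequality. The function $\min\{u/t_-,1\}$ equals $1$ in $B(y,r)$ and vanishes outside $B(y,7)$. Hence \eqref{level} gives $2\pi/\log(7/r)\le C/t_-$. Next, test the equation with
\[
\psi(z)=\min\Big\{1,\frac{\log^+(1/\abs{z-y})}{\log(1/r)}\Big\}.
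\]
On the support of $\nabla\psi$ we have $u=\min\{u,t_+\}$. By \eqref{level} and Lemma~\ref{jac} with $\mu=1$, we get $1\le C(t_+/\log(1/r))^{1/2}$. Thus $u\simeq\log(1/r)$ on $\partial B(y,r)$. Harnack's inequality covers the rest of $B_3$.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and \ref{thm2}}

In this section we assume Theorems~\ref{thm3} and \ref{thm4}.

\subsection*{Reduction to the class $\cD(\lambda)$}
Let $W$ be an adjoint solution in $B_8$ with $1\le W\le C$. Put $M=W\bA$, and let $M_\delta$ be its mollification at scale $\delta<1$. Then $\dv\dv M_\delta=0$ in $B_7$. Hence $-\dv M_\delta=\nabla^\perp h_0$ for a smooth function $h_0$ with mean zero on $B_6$. For every disc $B\subset B_6$,
\begin{equation}\label{necas}
\norm{h_0-(h_0)_B}_{L^2(B)}\le C\norm{M_\delta-(M_\delta)_B}_{L^2(B)}.
\end{equation}
Indeed, any $\varphi\in L^2(B)$ with mean zero equals $\dv\Psi$ for some $\Psi\in W^{1,2}_0(B)$ with $\norm{\nabla\Psi}_{L^2}\le C\norm{\varphi}_{L^2}$. Then $\int h_0\varphi=-\int\nabla h_0\cdot\Psi$. The components of $\nabla h_0$ are, up to sign, sums of first derivatives of $M_\delta-(M_\delta)_B$, so another integration by parts gives \eqref{necas}.

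Let $h=\zeta h_0$, where $\zeta\in C_c^\infty(B_5)$ equals $1$ on $B_4$. If $B$ has radius $r\le\frac12$ and meets $B_5$, then $\abs{(h_0)_B}\le C\log(1/r)$ by telescoping, and so
\[
\fint_B\abs{h-h_B}\le C\Big(\fint_B\abs{M_\delta-(M_\delta)_B}^2\Big)^{1/2}+Cr\log\frac1r.
\]
For larger discs we use $\norm{h}_{L^2}\le C$. It follows that on $B_4$ the operator
\[
P_\delta u:=\tr(M_\delta D^2u)=\dv(M_\delta\nabla u)+\nabla^\perp h\cdot\nabla u
\]
belongs to $\cD(\lambda)$, with $\lambda$ independent of $\delta$. If $M$ is uniformly continuous, then $P_\delta\in\cD(\lambda,\varpi)$, with $\varpi$ controlled by the modulus of continuity of $M$.

Let $\Omega\subset B_1$ be smooth and let $G_\delta$ be the Green's function of $P_\delta$ in $\Omega$. By Lemma~\ref{basic}, $G_\delta\le C\ell$. By the H\"older estimate in each variable, $G_\delta$ converges along a sequence $\delta\to0$, locally uniformly off the diagonal, to a function $\widetilde G$. Suppose $-Lw=f$ and $-P_\delta w_\delta=Wf$ with zero boundary values. Then
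\[
P_\delta(w-w_\delta)=\tr\big((M_\delta-M)D^2w\big)\to0\quad\text{in }L^2(\Omega),
\]
so $w_\delta\to w$ uniformly by Aleksandrov's estimate. Consequently
\begin{equation}\label{factor}
G(x,y)=\widetilde G(x,y)W(y).
\end{equation}
The same bounds give locally uniform convergence along an exhaustion. So \eqref{factor} holds in every domain, with $\widetilde G$ continuous off the diagonal, and we use this representative of $G$. By the interior $W^{2,2}$ estimate, $\widetilde G(\cdot,y)$ is a strong solution of $Lu=0$ in $\Omega\setminus\{y\}$. It therefore suffices to prove pointwise and BMO bounds for $G_\delta$ in smooth domains, uniformly in $\delta$ and in the domain.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Assume (a). Theorem~\ref{thm3}(i), applied to $P_\delta$ and $\Delta$ in both orders, gives (b). Next, (b) implies (c) because (c) holds for the Laplacian. If (c) holds, let $G$ be the Green's function in $B_{4R}$ and let $\abs{x_0}=3R/2$. Then $G(x_0,\cdot)$ is an adjoint solution in $B_R$ lying between positive constants, which is (a).

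We turn to the remaining estimates. The bound \eqref{bmo} follows from \eqref{morrey}. Let $u=G_\delta(\cdot,y)$ and $d=d(x,y)$. The local boundedness of $u-c$ together with \eqref{morrey}, and Harnack's inequality, give
\begin{equation}\label{osc}
\operatorname*{osc}_{B(x,d/2)}u\le C\min\{1,u(x)\}.
\end{equation}
In the plane, the interior $C^{1,\alpha}$ estimate for nondivergence equations depends only on ellipticity \cite[Theorem~12.4]{GT}. Hence \eqref{osc} gives \eqref{der} for $k=1$.

For \eqref{grad}, put $r=\abs{x-y}/4$. By \eqref{der} we may assume $\dist(x,\partial\Omega)<r/4$. Let $\hat x\in\partial\Omega$ be a point nearest to $x$, and let $B(z_0,s)$, with $s=\vartheta r/4$, be an exterior disc touching $\hat x$. Let $u=G_\delta(\cdot,y)$ be taken in a smooth subdomain of $\Omega$. Since $u=0$ on $B(z_0,s)$, \eqref{morrey} gives $\fint_{B(\hat x,2r)}u\le C$. By the local maximum principle \cite[Theorem~9.26]{GT}, $u\le C$ in $B(\hat x,r)$. For large $\beta$, the function $1-(s/\abs{z-z_0})^\beta$ is a supersolution. Comparing $u$ with a multiple of it yields $G(x,y)\le C\dist(x,\partial\Omega)/r$. Now \eqref{der} gives \eqref{grad}.
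\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We use the following known facts for coefficients of Dini mean oscillation, in which all constants and moduli are controlled by $\nu$ and $\omega_{\bA}$.
\begin{itemize}
\item $\bA$ is uniformly continuous \cite[Appendix]{HK20}.
\item Adjoint solutions are continuous, with an interior modulus of continuity controlled by their $L^1$ norm \cite[Theorem~1.10]{DK17}.
\item Nonnegative adjoint solutions satisfy Harnack's inequality; see \cite[Lemma~4.2]{DEK18} and \cite[Theorem~2.1]{DKL26}.
\item If $Lu=0$ in $B(x,r)$ with $r\le1$, then $\abs{D^2u(x)}\le Cr^{-2}\operatorname{osc}_{B(x,r)}u$. This is \cite[Theorem~1.6]{DK17} combined with the interior $W^{2,2}$ estimate.
\end{itemize}
Take the Green's function in $B_{40}$ and fix its first variable on $\partial B_{39}$. This gives a nonnegative adjoint solution in $B_{39}$, which is nontrivial by the strong maximum principle. A multiple $W$ of it satisfies $1\le W\le C$ in $B_8$ and has a controlled modulus of continuity there. So the reduction applies, $P_\delta\in\cD(\lambda,\varpi)$, and $G$ is continuous by \eqref{factor}. The estimates \eqref{bmo}, \eqref{grad}, and \eqref{der} with $k=1$ were proved above. The case $k=2$ follows from \eqref{osc} and the last fact.

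Fix a small $\ep>0$. The matrix $\log\widehat\bA$ is symmetric and trace free, with norm at most $\log(1/\nu)$. Mollify it, multiply by a cutoff function in $C_c^\infty(B_2;[0,1])$ that equals $1$ on $B_1$, and exponentiate. We get a matrix $S$ as in Theorem~\ref{thm4} with $K=1/\nu$. We fix the mollification scale, depending only on $\ep,\nu,\omega_{\bA}$, so that for all small $\delta$,
\[
(1+\ep)^{-1}S\le\widehat{M_\delta}\le(1+\ep)S\quad\text{in }B_1.
\]
Apply Theorem~\ref{thm3}(ii) to $P_\delta$ and $\dv(S\nabla\,\cdot\,)$ in both orders, and pass to the limit. Since $G_S\le C\ell$, we obtain
\begin{equation}\label{GS}
C_\ep^{-1}(G_S/\ell)^{2\ep}G_S\le G\le C_\ep(\ell/G_S)^{2\ep}G_S.
\end{equation}
The same argument for $\dv(\bA_\delta\nabla\,\cdot\,)$, where $\bA_\delta$ is a mollification of $\bA$, gives \eqref{GS} with $\Gamma$ in place of $G$. Eliminating $G_S$ proves \eqref{main2}, with $C\ep$ in place of $\ep$.

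Finally, apply Theorem~\ref{thm4} with $K'=1/\nu+\ep$. Since $\ell\ge\max\{1,g\}$, it gives $\ell/G_S\le C_\ep(\ell/g)^{K'}$, and it gives \eqref{main} with $G_S$ in place of $G$. Inserting these bounds in \eqref{GS} proves \eqref{main}, again with $C\ep$ in place of $\ep$.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

In this section $C$ depends only on $\lambda$. In case (ii), $C'$ may also depend on $\varpi$, $N$, and a parameter $\delta\in(0,\frac12)$ to be chosen.

Fix $x\ne y$ in $\Omega$. Let $F_i$ be the Green's function of $P_i$ in $B_4$, and put
\[
u_i=G_i(\cdot,y),\quad v_i=G_i(x,\cdot),\quad U_i=F_i(\cdot,y),\quad V_i=F_i(x,\cdot),\quad
T_i=\log\frac{F_i(x,y)}{G_i(x,y)}\ge0.
\]
By Lemma~\ref{basic}, we have to prove that $T_2\le CT_1+C$ in case (i), and that $T_2\le(K+\ep)T_1+C'$ in case (ii). Define
\begin{align*}
m_i&=\frac{U_iV_i}{F_i(x,y)},& j_i&=m_i\Big(S_i\nabla\log\frac{U_i}{V_i}+\nabla^\perp h_i\Big)&&\text{in }B_4,\\
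\rho&=\frac{u_1v_1}{G_1(x,y)},& J&=\rho\Big(S_1\nabla\log\frac{u_1}{v_1}+\nabla^\perp h_1\Big)&&\text{in }\Omega.
\end{align*}
Since $G_1(x,y)\dv J=v_1P_1u_1-u_1P_1^*v_1$, and similarly for $j_i$, we have
\begin{equation}\label{flow}
\dv J=\delta_x-\delta_y\ \text{ in }\Omega,\qquad \dv j_i=\delta_x-\delta_y\ \text{ in }B_4.
\end{equation}
By Lemma~\ref{basic}, both $m_i$ are comparable in $B_3$ to the weight
\[
\mu(z)=\ell(x,z)\,\ell(z,y)/\ell(x,y),\qquad z\in\bR^2.
\]
For every disc $B$ and $1\le p<\infty$, an elementary computation gives
\begin{equation}\label{A1}
\Big(\fint_B\ell(x,\cdot)^p\Big)^{1/p}\le C_p\inf_B\ell(x,\cdot),\qquad\text{and hence}\qquad
\Big(\fint_B\mu^p\Big)^{1/p}\le C_p\inf_B\mu,
\end{equation}
with $C_p$ independent of $x$ and $y$. We need three lemmas, whose proofs are postponed.

\begin{lemma}\label{stream}
In $B_1$ we can write $j_2-j_1=\nabla^\perp H+Y$, where $H\in W^{1,1}(\bR^2)$, $\norm{H}_{*,\mu}\le C$, and $\abs Y\le C\mu$. In case {\rm(ii)} we can instead arrange that $\norm{H}_{*,\mu}\le\delta$ and $\abs Y\le C'\mu$.
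\end{lemma}

\begin{lemma}\label{mult}
In case {\rm(ii)}, there is a smooth function $a$ on $\overline B_1$, equal to $1$ within distance $1/C'$ of $x$ and of $y$, such that $C^{-1}\le a\le C$, $\abs{\nabla a}\le C'$, and
\[
\Abs{\frac{a\,m_2\sqrt{\det S_2}}{m_1\sqrt{\det S_1}}-1}\le\delta\quad\text{in }B_1.
\]
\end{lemma}

\begin{lemma}\label{life}
We have $\int_\Omega\rho\le C$.
\end{lemma}

\subsection*{Step 1: an identity for $T_2$}
In case (i) let $a=1$, and in case (ii) let $a$ be given by Lemma~\ref{mult}. Set $Q_i=m_iS_i$ and $Q=aQ_2$. Then
\begin{equation}\label{Q}
K_1^{-1}Q_1\le Q\le K_1Q_1,
\end{equation}
with $K_1=C$ in case (i) and $K_1=K/(1-\delta)$ in case (ii). Put
\[
f=\log\frac{U_2}{u_2},\qquad\xi=\nabla\log\frac{U_1}{u_1},\qquad\eta=\nabla\log\frac{V_1}{v_1},\qquad\sigma=\frac\rho{m_1}.
\]
Then
\begin{equation}\label{sig}
\nabla\sigma=-\sigma(\xi+\eta),\qquad J=\sigma\big(j_1-Q_1(\xi-\eta)\big).
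\end{equation}

We record the qualitative behavior of these functions. Here the implied constants may depend on the smooth data. At distance $r$ from $\partial\Omega$, Hopf's lemma gives
\[
\sigma=O(r^2),\qquad J=O(r),\qquad f=O(\abs{\log r}),\qquad\abs{\nabla f}+\abs\xi+\abs\eta=O(1/r).
\]
At distance $r$ from its pole, each Green's function is comparable to $\abs{\log r}$ and has gradient $O(1/r)$. The differences $U_i-u_i$ and $V_i-v_i$ are smooth in $\Omega$. Hence $f$ and $\sigma$ are continuous at $x$ and $y$, with $f(x)=T_2$, $f(y)=0$, and $\sigma(x)=\sigma(y)=1$. At distance $r$ from either point,
\begin{equation}\label{poles}
\abs{\nabla f}+\abs\xi+\abs\eta=O\Big(\frac1{r\log^2r}\Big),\qquad\abs J+\abs{j_i}=O\Big(\frac1r\Big),\qquad m_i=O(\abs{\log r}).
\end{equation}
These bounds make all the integrals below absolutely convergent. They also justify the next two integrations by parts, after small neighborhoods of $x$, $y$, and $\partial\Omega$ are removed.

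First, by \eqref{flow} and \eqref{sig},
\begin{equation}\label{id1}
T_2=-\int_\Omega J\cdot\nabla f=\int_\Omega\sigma\big(Q_1(\xi-\eta)-j_1\big)\cdot\nabla f.
\end{equation}
Second, $U_2$ and $U_2e^{-f}$ both solve $P_2u=0$ away from $y$. Therefore
\[
P_2f+2S_2\nabla\log U_2\cdot\nabla f=S_2\nabla f\cdot\nabla f.
\]
After multiplication by $m_2$ this reads $\dv(Q_2\nabla f)+j_2\cdot\nabla f=Q_2\nabla f\cdot\nabla f$. Testing with $a\sigma$, we get
\begin{equation}\label{id2}
0=\int_\Omega\sigma\big(Q(\xi+\eta)-Q_2\nabla a+aj_2-Q\nabla f\big)\cdot\nabla f.
\end{equation}
The sum of \eqref{id1} and \eqref{id2} is
\begin{equation}\label{id}
T_2=\int_\Omega\sigma Z\cdot\nabla f-E+\mathcal R,
\end{equation}
where $Z=Q_1(\xi-\eta)+Q(\xi+\eta)$ and
\[
E=\int_\Omega\sigma Q\nabla f\cdot\nabla f,\qquad
\mathcal R=\int_\Omega\sigma\,(aj_2-j_1-Q_2\nabla a)\cdot\nabla f.
\]

\subsection*{Step 2: the main term}
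Apply \eqref{id} with $P_2=P_1$ and $a=1$, so that $\nabla f=\xi$ and $\mathcal R=0$. Then do the same for $P_1^*$, with $x$ and $y$ interchanged. We find
\begin{equation}\label{entropy}
\int_\Omega\sigma Q_1\xi\cdot\xi=\int_\Omega\sigma Q_1\eta\cdot\eta=T_1.
\end{equation}
By \eqref{Q} we have $Q_1Q^{-1}Q_1\le K_1Q_1$ and $Q\le K_1Q_1$. Expanding the square gives
\[
Q^{-1}Z\cdot Z\le2K_1(Q_1\xi\cdot\xi+Q_1\eta\cdot\eta)+2(Q_1\xi\cdot\xi-Q_1\eta\cdot\eta).
\]
By \eqref{entropy} and the Cauchy--Schwarz inequality,
\begin{equation}\label{mainterm}
\int_\Omega\sigma Z\cdot\nabla f\le2\sqrt{K_1T_1E}.
\end{equation}

\subsection*{Step 3: the remainder}
Consider case (ii). There are two ways to write
\[
aj_2-j_1=a(j_2-j_1)+(a-1)j_1=(j_2-j_1)+(a-1)j_2.
\]
Choose the one whose last term is $(a-1)j_i$, where $P_i$ is the operator with $h=0$ and $\abs{\nabla S}\le N$. For this operator, Harnack's inequality and the interior gradient estimate give
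\[
\abs{j_i(z)}\le C'\mu(z)\big(\abs{z-x}^{-1}+\abs{z-y}^{-1}\big),\qquad z\in B_1.
\]
Since $a=1$ near $x$ and $y$, it follows that $\abs{(a-1)j_i}\le C'\mu$. Let $w=\sqrt{a\sigma}$ if $i=1$ and $w=\sqrt\sigma$ if $i=2$. As $\sigma\mu\simeq\rho$, Lemmas~\ref{stream} and \ref{life} give
\begin{equation}\label{R1}
\Abs{\mathcal R-\int_\Omega w^2\,\nabla^\perp H\cdot\nabla f}\le C'\int_\Omega\sigma\mu\abs{\nabla f}\le C'\sqrt E.
\end{equation}
We claim that
\begin{equation}\label{twist}
\Abs{\int_\Omega w^2\,\nabla^\perp H\cdot\nabla f}\le C\norm{H}_{*,\mu}\norm{\nabla w}_{L^2(\mu)}\norm{w\nabla f}_{L^2(\mu)}.
\end{equation}
We may assume that $w$ and $f$ are constant near $x$ and $y$. To see this, interpolate between each function and its value at the pole, using a cutoff that is linear in $\log r$ for $e^{-2k}<r<e^{-k}$. The gradients remain $O(r^{-1}\log^{-2}r)$ uniformly in $k$, and $\nabla H=O(1/r)$. So both sides of \eqref{twist} converge as $k\to\infty$.

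For $s>0$, the functions $\phi=w\cos sf$ and $\psi=w\sin sf$, extended by zero outside $\Omega$, are then Lipschitz. They satisfy
\[
\phi\nabla\psi-\psi\nabla\phi=sw^2\nabla f,\qquad\abs{\nabla\phi}^2+\abs{\nabla\psi}^2=\abs{\nabla w}^2+s^2w^2\abs{\nabla f}^2.
\]
Integrating by parts and using Lemma~\ref{jac} and \eqref{A1}, we get
\[
s\Abs{\int w^2\nabla^\perp H\cdot\nabla f}=2\Abs{\int H\nabla^\perp\phi\cdot\nabla\psi}\le C\norm{H}_{*,\mu}\int\mu\big(\abs{\nabla w}^2+s^2w^2\abs{\nabla f}^2\big).
\]
Optimizing in $s$ proves \eqref{twist}.

Clearly $\norm{w\nabla f}_{L^2(\mu)}\le C\sqrt E$. By \eqref{sig}, \eqref{entropy}, and Lemma~\ref{life}, $\norm{\nabla w}_{L^2(\mu)}\le C\sqrt{T_1}+C'$. Thus \eqref{R1} and \eqref{twist} give $\abs{\mathcal R}\le(C\delta\sqrt{T_1}+C')\sqrt E$. Combining this with \eqref{id} and \eqref{mainterm}, we arrive at
\[
T_2\le\big((2\sqrt{K_1}+C\delta)\sqrt{T_1}+C'\big)\sqrt E-E\le\tfrac14\big((2\sqrt{K_1}+C\delta)\sqrt{T_1}+C'\big)^2.
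\]
Choosing $\delta$ small and using Young's inequality proves (ii). In case (i) we have $a=1$, and the same argument applies with $\delta$ and $C'$ replaced by $C$. This proves (i).

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{stream}]
By \eqref{flow}, $j_2-j_1$ is divergence free in $B_4$, the poles included. So it equals $\nabla^\perp H_0$ for some $H_0\in W^{1,1}(B_3)$. We first show that for discs $B\subset B_3$ of radius $r\le1/20$,
\begin{equation}\label{H0}
\fint_B\abs{H_0-(H_0)_B}\le\beta(r)\inf_B\mu,
\end{equation}
where $\beta(r)=C$ in case (i) and $\beta(r)=C\varpi(r)+C/\log(1/r)$ in case (ii).

We begin with the estimate
\begin{equation}\label{small}
r\Big(\fint_B\abs{\nabla U_i}^{3/2}\Big)^{2/3}\le\frac C{\log(1/r)}\inf_B\ell(\cdot,y).
\end{equation}
If the center of $B$ is within $\sqrt r$ of $y$, then $\ell(\cdot,y)\ge\frac12\log(1/r)$ on $B$, and \eqref{small} follows from \eqref{morrey}. Otherwise $U_i$ is a positive solution in the concentric disc of radius $\sqrt r$. The Caccioppoli, H\"older, and Harnack inequalities then bound the left side by $Cr^{\alpha/2}\inf_BU_i$ for some $\alpha=\alpha(\lambda)>0$, and \eqref{small} follows again. The same estimate holds for $V_i$ and $\ell(x,\cdot)$.

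Let $\tilde h_i=h_i-(h_i)_B$. Then $j_i=\nabla^\perp(m_i\tilde h_i)+X_i$, where
\[
\abs{X_i}\le C(1+\abs{\tilde h_i})\,\frac{V_i\abs{\nabla U_i}+U_i\abs{\nabla V_i}}{F_i(x,y)}.
\]
By H\"older's inequality with exponents $6,6,\frac32$, the John--Nirenberg inequality, \eqref{A1}, and \eqref{small},
\[
r\fint_B\abs{X_i}\le\frac C{\log(1/r)}\inf_B\mu.
\]
Likewise, $\fint_Bm_i\abs{\tilde h_i}\le C(\fint_B\abs{\tilde h_i}^2)^{1/2}\inf_B\mu\le\beta(r)\inf_B\mu$. Poincar\'e's inequality for $H_0-m_2\tilde h_2+m_1\tilde h_1$ now gives \eqref{H0}.

Fix $s\le1/40$ and let $H_1$ be the mollification of $H_0$ at scale $s$. By \eqref{H0}, every disc $B$ of radius $s$ that meets $B_2$ satisfies
\begin{equation}\label{H1}
\fint_B\abs{H_0-H_1}+s\sup_B\abs{\nabla H_1}\le C\beta(2s)\inf_B\mu.
\end{equation}
Take $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put $H=\zeta(H_0-H_1)$ and $Y=\nabla^\perp H_1$. Then $\abs Y\le Cs^{-1}\beta(2s)\mu$. We check that $\norm{H}_{*,\mu}\le C\beta(2s)$. Let $B$ be a disc of radius $r$ that meets $B_2$. If $r\ge s$, a covering by discs of radius $s$, together with \eqref{H1} and \eqref{A1}, gives
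\[
\fint_B\abs H\le C\beta(2s)\fint_{3B}\mu\le C\beta(2s)\inf_B\mu.
\]
If $r<s$, then \eqref{H0} and \eqref{H1} bound the mean oscillation of $H_0-H_1$ by $C\beta(2s)\inf_B\mu$ on each concentric disc with radius in $[r,s]$. By telescoping,
\[
\abs{(H_0-H_1)_B}\le C\log(2s/r)\,\beta(2s)\inf_B\mu.
\]
Since $\zeta$ oscillates by at most $Cr$ on $B$, the bound for $H$ follows. We take $s=1/40$ in case (i), and $s$ small enough in case (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mult}]
We drop the index $i$ and show first that, uniformly for $z_0\in B_2$ and $P\in\cD(\lambda,\varpi)$,
\begin{equation}\label{asym}
\kappa(z,z_0):=\frac{F(z,z_0)}{\ell(z,z_0)}\longrightarrow\frac1{2\pi\sqrt{\det S(z_0)}}\quad\text{as }z\to z_0.
\end{equation}
Let $u=F(\cdot,z_0)$ and $S_0=S(z_0)$. Let $\bar u(r)$ be the mean of $u(z_0+rS_0^{1/2}\omega)$ over unit vectors $\omega$. For small $r$, test the equation with
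\[
\psi(z)=\min\Big\{1,\log^+\frac{er}{\abs{S_0^{-1/2}(z-z_0)}}\Big\},
\]
which is supported in $B=B(z_0,Cr)$. Since $\int\nabla^\perp u\cdot\nabla\psi=0$, we get
\[
1=2\pi\sqrt{\det S_0}\,\big(\bar u(r)-\bar u(er)\big)+\int\big((S-S_0)\nabla u-(h-h_B)\nabla^\perp u\big)\cdot\nabla\psi.
\]
By \eqref{morrey} and the John--Nirenberg inequality, the last integral is at most $C\varpi(Cr)$ in absolute value. Summing over the radii $r,er,e^2r,\dots$ up to a fixed small radius gives
\[
2\pi\sqrt{\det S_0}\,\bar u(r)=(1+o(1))\log(1/r).
\]
By \eqref{morrey} and local boundedness, $u$ differs from $\bar u(r)$ by at most $C$ on the ellipse over which the mean is taken. This proves \eqref{asym}.

By \eqref{asym}, the continuity of $S$, and the H\"older estimate off the diagonal, $\kappa_i$ extends to $B_2\times B_2$ with a modulus of continuity depending only on $\lambda$ and $\varpi$. Also $\kappa_i\simeq1$, and
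\[
2\pi m_i(z)\sqrt{\det S_i(z)}=\mu(z)\,\frac{\kappa_i(x,z)\,\kappa_i(z,y)}{\kappa_i(x,y)\,\kappa_i(z,z)}.
\]
The last fraction equals $1$ at $z=x$ and at $z=y$. Hence the function
\[
\tau=\frac{m_1\sqrt{\det S_1}}{m_2\sqrt{\det S_2}}
\]
satisfies $\tau\simeq1$ and $\tau(x)=\tau(y)=1$, and its modulus of continuity in $B_2$ depends only on $\lambda$ and $\varpi$. Take $a=1+\chi(\tau_s-1)$. Here $\tau_s$ is the mollification of $\tau$ at a small scale $s=s(\lambda,\varpi,\delta)$, and $\chi$ is a cutoff function that vanishes within distance $s$ of $\{x,y\}$ and equals $1$ beyond distance $2s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{life}]
For the Laplacian this is the inequality of \cite{CM83}. We adapt the level set argument; cf.\ \cite{AM96}. Drop the index $1$. For $k\in\mathbb Z$, set
\[
A_k=\{2^k\le u\le2^{k+1}\},\qquad O_k=\{2^{k-1}<u<2^{k+2}\},\qquad w=\int_{A_k}G(\cdot,z)\,dz.
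\]
Let $\Phi(t)=t/(t+2^k)$ and $n_k=\max_{A_k}w/\Phi(u)$. Since $\Phi$ is concave, $\Phi(u)$ is a supersolution away from $y$. Apply the maximum principle to $n_k\Phi(u)+su-w$ outside $A_k$ and let $s\downarrow0$. This shows that $w\le n_k\Phi(u)$ in $\Omega$.

Let $\Psi$ be the affine function that agrees with $\Phi$ at $2^{k-1}$ and $2^{k+2}$. Then $\varphi=w-n_k\Psi(u)$ satisfies $-P\varphi\le1$ in $O_k$ and $\varphi\le0$ on $\partial O_k$. When we test with $(\varphi-t)_+$ for $t>0$, the drift drops out, and Sobolev's inequality gives
\[
\int_{O_k}(\varphi-t)_+\le C\abs{O_k\cap\{\varphi>t\}}^2.
\]
The derivative in $t$ of the left side is $-\abs{O_k\cap\{\varphi>t\}}$. Integrating the resulting differential inequality gives $\varphi\le C\abs{O_k}$.

On $[2^k,2^{k+1}]$ we have $\Phi\ge\frac12$ and $\Psi\le(1-c)\Phi$, with an absolute constant $c>0$. Hence $n_k\le C\abs{O_k}+(1-c)n_k$, that is, $n_k\le C\abs{O_k}$. Therefore
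\[
\int_{A_k}uv\le2^{k+1}w(x)\le2^{k+1}n_k\Phi(u(x))\le C\abs{O_k}\,G(x,y).
\]
We sum over $k$ and use $\sum_k\abs{O_k}\le3\abs\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm4}}

We deform $I$ into $S$ and estimate the derivative of the Green's function by means of the following lemma.

\begin{lemma}\label{var}
Let $X\in C_c^1(\bR^2)$ be a symmetric trace free matrix whose operator norm is at most $k$ at each point. Let $\gamma$ be the Green's function of $\Delta$ in a smooth bounded domain $D$, and let $u=\gamma(\cdot,y)$, $v=\gamma(\cdot,x)$, and $\gamma_0=\gamma(x,y)$, where $x\ne y$. Then for every $\Lambda\ge1$,
\[
\frac1{\gamma_0}\Abs{\int_DX\nabla u\cdot\nabla v}\le\Big(k+\frac C\Lambda\Big)\Big(2+\log^+\frac\Lambda{\gamma_0}\Big),
\]
where $C$ depends only on $\norm{X}_{C^1}$ and the diameter of the support of $X$.
\end{lemma}

Assume the lemma for the moment. For $t\in[0,1]$, let $S_t=\exp(t\log S)$, and let $G_t$ be the Green's function of $\dv(S_t\nabla\,\cdot\,)$ in $\Omega$. Fix $x\ne y$. Green's identity gives
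\[
G_{t'}(x,y)-G_t(x,y)=-\int_\Omega(S_{t'}-S_t)\nabla G_{t'}(\cdot,y)\cdot\nabla G_t(\cdot,x).
\]
The data are smooth and the poles are distinct, so dominated convergence yields
\begin{equation}\label{had}
\partial_tG_t(x,y)=-\int_\Omega(\partial_tS_t)\nabla G_t(\cdot,y)\cdot\nabla G_t(\cdot,x).
\end{equation}
We pass to isothermal coordinates. The principal solution of the Beltrami equation associated with $S_t$ is a smooth diffeomorphism $\Theta_t$ of $\bR^2$ with
\[
D\Theta_t\,S_t\,D\Theta_t^{\mathsf T}=(\det D\Theta_t)I;
\]
see \cite[Chapters~5 and 15]{AIM09}. By Schauder estimates and compactness, its $C^2$ norm on $\overline B_2$ and a positive lower bound for its Jacobian there are controlled by $K$ and $\norm{S}_{C^3}$. The map $\Theta_t$ carries $G_t$ to the Green's function of $\Delta$ in $\Theta_t(\Omega)$. In \eqref{had}, it carries $\partial_tS_t$ to the matrix $X$ given by
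\[
X\circ\Theta_t=O(\log S)O^{\mathsf T},\qquad O=(\det D\Theta_t)^{-1/2}D\Theta_t\,S_t^{1/2}.
\]
Since $O$ is orthogonal and $\det S=1$, Lemma~\ref{var} applies with $k=\log K$, uniformly in $t$. Choose $\Lambda$ so large that $k+C/\Lambda\le\log K'$. Then $s(t)=-\log G_t(x,y)$ satisfies
\[
\abs{s'}\le(\log K')\,s_++C.
\]
Gronwall's inequality gives $s(1)\le\max\{s(0),K's(0)\}+C$, and the same with $0$ and $1$ interchanged. These are the two inequalities of Theorem~\ref{thm4}.

\begin{proof}[Proof of Lemma~\ref{var}]
We first show that for complex valued $\phi\in C_c^\infty(\bR^2)$,
\begin{equation}\label{kernel}
\Abs{\int X\nabla\phi\cdot\nabla\bar\phi}\le C\norm{\Delta\phi}_{L^1}^2.
\end{equation}
It suffices to treat real $\phi$. Identify $\bR^2$ with $\mathbb C$, write $dA$ for area measure, and put $b=X_{11}+iX_{12}$. Since $X$ is trace free,
\[
X\nabla\phi\cdot\nabla\phi=4\operatorname{Re}\big(b\,(\partial_z\phi)^2\big),\qquad\text{and}\qquad
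\partial_z\phi(z)=\frac1{4\pi}\int\frac{\Delta\phi(w)}{z-w}\,dA(w).
\]
The Cauchy transform $\mathcal C(w)=\int b(z)(z-w)^{-1}dA(z)$ is Lipschitz because $b\in C_c^1$. Hence the kernel
\[
\int\frac{b(z)\,dA(z)}{(z-w)(z-w')}=\frac{\mathcal C(w)-\mathcal C(w')}{w-w'}
\]
is bounded, and \eqref{kernel} follows from Fubini's theorem.

Put $p=\log u$, $q=\log v$, $\rho=uv/\gamma_0$, and $\mathcal E=\abs{\nabla p}^2+\abs{\nabla q}^2$. We must estimate $\int\rho\,X\nabla p\cdot\nabla q$. For a regular value $t$ of $u$, the function $\min\{u,t\}$ is the Green potential of the measure $\abs{\nabla u}\,ds$ on $\{u=t\}$. Thus
\[
\int_{\{u=t\}}\abs{\nabla u}\,ds=1,\qquad\int_{\{u=t\}}v\abs{\nabla u}\,ds=\min\{t,\gamma_0\}.
\]
By the coarea formula, $\int_{\{\abs{p-m}<1\}}\rho\abs{\nabla p}^2\le2$ for every $m\in\mathbb Z$, and
\[
\int_D\min\{\rho,\Lambda\}\abs{\nabla p}^2\le\int_0^\infty\min\Big\{\frac{t^2}{\gamma_0},t,\Lambda\Big\}\frac{dt}{t^2}\le2+\log^+\frac\Lambda{\gamma_0}.
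\]
The same bounds hold for $q$. So the sets $D_{mn}=\{\abs{p-m}<1,\ \abs{q-n}<1\}$ satisfy
\begin{equation}\label{cells}
\int_{D_{mn}}\rho\,\mathcal E\le4,\qquad\text{and}\qquad
\frac12\int_D\min\{\rho,\Lambda\}\,\mathcal E\le2+\log^+\frac\Lambda{\gamma_0}.
\end{equation}

Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_m\chi(\cdot-m)^2=1$, and let $\theta_{mn}=\sqrt\rho\,\chi(p-m)\chi(q-n)$. Then
\[
\int_D\rho\,X\nabla p\cdot\nabla q=\sum_{m,n}I_{mn},\qquad I_{mn}=\int_D\theta_{mn}^2X\nabla p\cdot\nabla q.
\]
We have $\abs{X\nabla p\cdot\nabla q}\le k\mathcal E/2$. Hence the pairs $(m,n)$ for which $\rho\le\Lambda$ throughout $D_{mn}$ contribute at most $\frac k2\int\min\{\rho,\Lambda\}\mathcal E$ in total.

For every other pair, $\rho\ge e^{-4}\Lambda$ throughout $D_{mn}$. The functions $\phi_\pm=\theta_{mn}e^{i(p\pm q)}$ are smooth and compactly supported in $D\setminus\{x,y\}$, and
\[
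4I_{mn}=\int X\nabla\phi_+\cdot\nabla\bar\phi_+-\int X\nabla\phi_-\cdot\nabla\bar\phi_-.
\]
Since $\sqrt\rho=\gamma_0^{-1/2}e^{(p+q)/2}$, $\Delta p=-\abs{\nabla p}^2$, and $\Delta q=-\abs{\nabla q}^2$, the chain rule gives $\abs{\Delta\phi_\pm}\le C\sqrt\rho\,\mathcal E$. By \eqref{kernel}, the Cauchy--Schwarz inequality, and \eqref{cells},
\[
\abs{I_{mn}}\le C\Big(\int_{D_{mn}}\sqrt\rho\,\mathcal E\Big)^2\le C\int_{D_{mn}}\mathcal E\le\frac C\Lambda\int_{D_{mn}}\min\{\rho,\Lambda\}\,\mathcal E.
\]
Each point lies in at most four of the sets $D_{mn}$. Summing and using \eqref{cells} completes the proof.
\end{proof}

\section{Appendix}

We prove the sharpness statements that follow Theorem~\ref{thm1}.

\subsection*{The exponents and the endpoint in \eqref{main}}
Fix $\nu<1$. For small $\delta>0$, let
\[
\Omega=(-\tfrac12,\tfrac12)\times(-\tfrac{\pi\delta}2,\tfrac{\pi\delta}2),\qquad y=(-\tfrac14,0),\qquad x=(\tfrac14,0).
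\]
Let $a,c\in[\nu,1/\nu]$ and $\abs\eta\le\sqrt\delta$. With $t=z_2/\delta$, put
\[
\bA(z)=\begin{pmatrix}a+\eta^2t^2/c&\eta t\\ \eta t&c\end{pmatrix}\qquad\text{for }\abs t\le\frac\pi2,
\]
and extend $\bA$ continuously by constants on the two sides of this strip. Its $C^{1/2}$ norm is bounded independently of $\delta$. Let $\sigma>0$ solve $a\sigma^2+\eta\sigma=c$. A direct computation shows that
\[
w(z)=\exp\Big(-\frac{\sigma(z_1-y_1)}\delta+\frac{\eta\sigma t^2}{2c}\Big)\cos t
\]
satisfies $Lw=0$ in $\Omega$. On the cross section $z_1=y_1+\delta$ we have $G(\cdot,y)\simeq\cos t\simeq w$, uniformly in $\delta$. Here the upper bound follows from \eqref{grad}. The lower bound follows from Hopf's lemma after dilation by $1/\delta$, which makes the coefficients uniformly smooth in the strip. To the right of the cross section, the maximum principle gives
\[
C^{-1}\big(w-Ce^{-3\sigma/(4\delta)}\big)\le G(\cdot,y)\le Cw.
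\]
Thus $G(x,y)\simeq e^{-\sigma/(2\delta)}$. In the same way $g(x,y)\simeq e^{-1/(2\delta)}$, while $\ell(x,y)\simeq1$. Hence
\[
G(x,y)\simeq g(x,y)^\sigma,\qquad\sigma=\sqrt{c/a}-\frac\eta{2a}+O(\eta^2).
\]

Take $\eta=0$ and $(a,c)=(\nu,1/\nu)$ or $(1/\nu,\nu)$. Then $G\simeq g^{1/\nu}$ or $G\simeq g^\nu$, respectively, and $g\to0$ as $\delta\to0$. So the exponents are optimal already for constant coefficients.

Now take $\abs\eta=\sqrt\delta$, with $(a,c)$ near one of these two pairs. Since $\nu<1$, the eigenvalues of $\bA$ are $a+O(\delta)$ and $c+O(\delta)$. We can therefore keep \eqref{ell} by moving $a$ and $c$ inward by $O(\delta)$. For the first pair and $\eta=-\sqrt\delta$, we get $G/g^{1/\nu}\simeq e^{-1/(4\nu\sqrt\delta)}\to0$. For the second pair and $\eta=\sqrt\delta$, we get $G/g^\nu\simeq e^{\nu/(4\sqrt\delta)}\to\infty$. Hence neither inequality in \eqref{main} holds with $\ep=0$ and a constant controlled by $\nu$ and $\norm{\bA}_{C^{1/2}}$.

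\subsection*{The endpoint in \eqref{main2}}
Fix $\beta\in(0,1)$. Let $\bA$ be a smooth uniformly elliptic matrix that equals $I+\beta(e_r\otimes e_\theta+e_\theta\otimes e_r)$ for $\frac12\le r\le1$, where $(r,\theta)$ are polar coordinates. Consider the spiral
\[
\Omega=\Big\{re^{i\theta}:\ \theta>1,\quad\frac1{\theta+1}<2r-1<\frac1\theta\Big\},
\]
on which $\theta$ is single valued and unbounded. In the variables $(t,\theta)$, with $t=\log r$,
\[
r^2Lu=u_{tt}+2\beta u_{t\theta}+u_{\theta\theta}-2\beta u_\theta=e^{-\Xi}\dv_{t,\theta}\big(e^{\Xi}A_0\nabla_{t,\theta}u\big),
\]
where
\[
A_0=\begin{pmatrix}1&\beta\\ \beta&1\end{pmatrix},\qquad\Xi=\frac{2\beta(\beta t-\theta)}{1-\beta^2}.
\]
Since $dz=r^2\,dt\,d\theta$, the operator $L$ is symmetric in $\Omega$ with respect to $e^{\Xi}dz$. Therefore
\[
G(x,y)/G(y,x)=e^{\Xi(y)-\Xi(x)},
\]
which is unbounded. So $G$ is not comparable to any symmetric function of $(x,y)$, and in particular not to $\Gamma$.

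\end{document}
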